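# Justification of strongly nonlinear geometric optics with boundary amplification, and its sharp Gevrey threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulombel and Williams constructed approximate wavetrain solutions, governed by the Mach stem equation, for weakly stable quasilinear hyperbolic boundary problems. They left open whether the exact solutions exist on a fixed time interval and stay close to them. We prove that they do, to all orders, when the system is analytic and the source is analytic in the phase and of Gevrey class 2 in the slow variables. For every Gevrey index $s>2$, and hence for $C^\infty$ sources, we prove that this conclusion fails in general.

## 1. Introduction

### Setting

Write $z=(t,y)\in\mathbb R\times\mathbb R^{d-1}$, $x=x_d$, $\partial_0=\partial_t$ and $\Omega_T=\{t<T,\ x>0\}$. We study

$$\partial_tu+\sum_{j=1}^dA_j(u)\partial_ju=0,\qquad b(u)|_{x=0}=\varepsilon^2G(z,\beta\cdot z/\varepsilon),\qquad u|_{t<0}=0. \tag{1}$$

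Here $u\in\mathbb R^N$, $b$ is $\mathbb R^p$-valued, $b(0)=0$, and $G(z,\theta)=\sum_kG_k(z)e^{ik\theta}$ is real and vanishes for $t<0$. The hypotheses of [CW] are (H1)–(H5) below.

**(H1)** For $u$ near $0$ and $\xi\ne0$, the eigenvalues of $\sum\xi_jA_j(u)$ are real, semisimple and of constant multiplicity.

**(H2)** $A_d(0)$ is invertible with $p$ positive eigenvalues, $1\le p<N$, and $B=db(0)$ has rank $p$.

Put $a_0=A_d^{-1}$ and $a_j=A_d^{-1}A_j$. For $Z=(\tau-i\gamma,\eta)$ let

$$\mathcal A(u,Z)=-i\sum_{j=0}^{d-1}a_j(u)Z_j .$$

We omit $u$ when it is $0$. Let $\Sigma=\{|Z|=1,\ \gamma\ge0\}$, and let $E^s(Z)$ be the stable subspace of $\mathcal A(Z)$, extended continuously to $\gamma=0$.

**(H3)** (The WR class of [BRSZ].) The set $\Upsilon=\{Z\in\Sigma:\ker B\cap E^s(Z)\neq0\}$ consists of real points at which $\mathcal A(Z)$ is diagonalizable with imaginary eigenvalues. Near $\Upsilon$, in suitable smooth bases, $B|_{E^s}=\operatorname{diag}(\gamma+i\sigma(Z),1,\dots,1)$ with $\sigma$ real.

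**(H4)** $\beta/|\beta|\in\Upsilon$.

Let $i\underline\omega_1,\dots,i\underline\omega_M$ be the distinct eigenvalues of $\mathcal A(\beta)$. Each phase $\varphi_l=\beta\cdot z+\underline\omega_lx$ is incoming ($l\in\mathcal I$) or outgoing ($l\in\mathcal O$), according to its group velocity. For $\alpha\in\mathbb Z^M$ put $\Delta_l(\alpha)=\sum_{l'}\alpha_{l'}(\underline\omega_{l'}-\underline\omega_l)$.

**(H5)** The system is strictly hyperbolic or conservative. If $\alpha$ has at least two nonzero entries, then $\Delta_l(\alpha)\ne0$ for all $l$. If moreover $\alpha$ is supported in $\mathcal I$, then $|\Delta_l(\alpha)|\ge c|\alpha|^{-\nu}$.

For existence we need only the following part of (H5). It is void when there is a single incoming phase.

**(Q)** $|\Delta_o(\alpha)|\ge c|\alpha|^{-\nu}$ whenever $o\in\mathcal O$ and $\alpha$ has exactly two nonzero entries, both in $\mathcal I$.

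### Previous results

Assume (H1)–(H5) and $G\in H^\infty$. The main theorem of Coulombel and Williams [CW] gives unique profiles $\mathcal U_j$, on a fixed time interval, such that

$$u^J_\varepsilon=\sum_{j=0}^J\varepsilon^{1+j}\,\mathcal U_j(z,x,\varphi_1/\varepsilon,\dots,\varphi_M/\varepsilon)$$

solves (1) approximately, to arbitrarily high order. The leading profile is governed by a periodic version of the Mach stem equation of Majda and Rosales [MR]. The existence of nearby exact solutions is left open there.

Amplified expansions have been justified for linear problems [CG] and for semilinear problems in a weakly nonlinear regime [CGW]. In the regime (1), the later results I know of concern models.

* Williams [W] treats a linear model in $d=2$ with constant principal part and a large oscillatory zero-order term (see also [Z]). He proves uniform estimates under structural conditions and gives examples of double amplification. He notes that uniform estimates for the linearization of (1) are not available.
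* Kilque [Ki] proves solvability and a transverse instability for simplified models of two-phase profile equations.

Neither work proves or disproves the validity of the expansion for exact solutions of (1).

### New results

Say that $G$ satisfies $(G_s)$ if, for some $C,\rho,T_0>0$ and all $\alpha,k$,

$$\|\partial_z^\alpha G_k\|_{L^2(t<T_0)}\le C^{1+|\alpha|}\,|\alpha|!^{\,s}\,e^{-\rho|k|}.$$

For example, $(G_2)$ holds for $g(z)\cos\theta$ when $g$ is a standard bump function built from $e^{-1/t}$.

**Theorem 1.** *Assume (H1)–(H4), (Q) and $(G_2)$, and let $A_j,b$ be analytic near $0$. Fix an integer $m>(d+5)/2$. There are $T,\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.*

*(a) Problem (1) has a unique solution $u_\varepsilon\in H^m(\Omega_T)$, and $\varepsilon^{-1}u_\varepsilon$ and $\nabla u_\varepsilon$ are uniformly bounded.*

*(b) If (H5) holds, then for every $J$*

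$$\|u_\varepsilon-u^J_\varepsilon\|_{L^\infty(\Omega_T)}+\varepsilon^m\|u_\varepsilon-u_\varepsilon^J\|_{H^m(\Omega_T)}\le C_J\,\varepsilon^{J+2}.$$

This covers the Euler example of [CW, Appendix A] with any analytic pressure law.

**Theorem 2.** *There is a strictly hyperbolic system with $d=2$, $N=9$, affine $A_j$ and linear $b$, satisfying (H1)–(H5), with the following property. For every $s>2$ there is a source $G$ satisfying $(G_s)$, compactly supported in $z$ and with $G_k=0$ for $|k|>1$, such that (1) has a unique smooth solution for each $\varepsilon$ and*

$$\limsup_{\varepsilon\to0}\ \varepsilon^K\|u_\varepsilon\|_{L^2(\Omega_T)}=\infty\qquad\text{for all }T>0,\ K\ge0 .$$

Thus the index 2 is optimal for this class of systems. I do not claim that analyticity in $u$ or $\theta$ is necessary, and I do not treat pulses.

**Method.** In §3 we expand in the amplitude of the source, not in $\varepsilon$, and estimate the $n$-th term with the weight $e^{-nt}$. The bounds are uniform for $n\le\varepsilon^{-1/2}$, so truncation leaves an error $e^{-c/\sqrt\varepsilon}$. In §4 we compare the truncated sum with $u^J_\varepsilon$. In §§5–6 we show that errors grow at most like $e^{t/\sqrt\varepsilon}$, and we remove the residual. In §7 we show that growth of this order occurs.

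Several ingredients are borrowed. Trading analyticity for time is the Cauchy–Kovalevskaya mechanism, and optimal truncation is familiar from averaging theory. Charging small divisors to the lower frequency comes from [CW], and integration by parts in outgoing integrals is used in [W]. Section 5 adapts Coulombel's method [C]. The resonant loop in §7 is inspired by [W, Ki].

## 2. Symbols and constant coefficients

Let $Z^0\in\Upsilon$. This point is not glancing [CW, §1.2]. By (H1) and the implicit function theorem, for $u$ near $0$ and $Z$ in a conic neighbourhood of $Z^0$,

$$\mathcal A(u,Z)=\sum_l i\omega_l(u,Z)P_l(u,Z). \tag{2}$$

The distinct roots $\omega_l$ and the projectors $P_l$ are analytic, homogeneous, and real for real arguments. Incoming modes have $\operatorname{Re}(i\omega_l)\le-c\gamma$. Outgoing modes, always indexed by $o$, have $\operatorname{Re}(i\omega_o)\ge c\gamma$. Put $P_{\rm out}=\sum_oP_o$.

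For real $\tilde B$ near $B$, consider the square matrix

$$\mathbf M:\ v\mapsto\big(\tilde Bv,\ P_{\rm out}(Z^0)P_{\rm out}(u,Z)v\big)\in\mathbb C^p\times\operatorname{Im}P_{\rm out}(Z^0).$$

In real bases its determinant is analytic and real for real arguments. For $(u,\tilde B)=(0,B)$, (H3) shows that it vanishes at $Z^0$ and has modulus at least $c\gamma$ nearby. So the zero is simple in $\tau$, and it continues to a real root $\tau=h(u,\tilde B,\eta)$. Cramer's rule gives smooth matrices $M,M_o$, homogeneous of degrees $1$ and $0$, with

$$\big(\tau-i\gamma-h(u,\tilde B,\eta)\big)I=M\tilde B+\sum_oM_o\,|Z|P_o(u,Z). \tag{3}$$

We use Kreiss symmetrizers in their local form ([Kr, M1]; see [M2] and [BS, Ch. 5]). If $Z^0\in\Sigma$ and $\ker B'\cap E^s(Z^0)=0$, then near $(0,Z^0)$ there is a Hermitian $S(u,Z)$ with

$$S+CB'^*B'\ge c,\qquad \operatorname{Re}(S\mathcal A)=\mathsf V^*\operatorname{diag}(\gamma H',|Z|H'')\mathsf V. \tag{4}$$

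Here $\mathsf V$ is invertible, $H',H''\ge c$, and $S,\mathsf V,H',H''$ are smooth and homogeneous of degree $0$.

For functions of $x>0$, let $\|V\|$ be the $L^2$ norm and put $[V]_\gamma=\gamma^{1/2}\|V\|+\|V\|_\infty$.

**Lemma 3.** *For $\gamma>0$ and $F\in L^2$, the problem*

$$V'=\mathcal A(Z)V+F,\qquad BV(0)=g \tag{5}$$

*has a unique solution in $H^1(\mathbb R_+)$, and*

$$\gamma^{1/2}\|V\|+|V(0)|\lesssim\frac{|Z|}{\gamma}\big(\gamma^{-1/2}\|F\|+|g|\big).$$

*Away from $\Upsilon$ the factor $|Z|/\gamma$ can be omitted. Near $\Upsilon$,*

$$P_oV=\mathcal R_oF:=-\int_x^\infty e^{i\omega_o(x-x')}P_oF(x')\,dx',\qquad[\mathcal R_oF]_\gamma\lesssim\gamma^{-1/2}\|F\|,$$

$$[V]_\gamma\lesssim|V(0)|+\gamma^{-1/2}\|F\|,\qquad|V(0)|\lesssim\frac{|Z|}\gamma\Big(|g|+\sum_o|P_oV(0)|\Big).$$

*Proof.* Unique solvability follows from (H3). Away from $\Upsilon$, integrate $\frac d{dx}\langle SV,V\rangle$, using (4) with $B'=B$. Near $\Upsilon$, use (2) to integrate the outgoing modes from $\infty$ and the incoming modes from $0$, and bound $V(0)$ by (3). ∎

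The solution operator is holomorphic in $\tau-i\gamma$. By the Paley–Wiener theorem, the constant coefficient problem is therefore *causal*: if the data lie in $e^{\gamma t}H^1$ and vanish for $t<t_1$, so does the unique solution in $e^{\gamma t}L^2$.

## 3. An exponentially accurate solution

Put $\kappa=\rho/8$. The integer $L\ge\nu+1$ will be fixed by Lemma 4 and does not depend on $G$.

### Reduction to small data

Dilating $(z,x)$ replaces $\varepsilon$ by $\varepsilon/\ell$ and $G$ by $\ell^2G(\ell z,\theta)$. This does not affect the conclusions of Theorem 1. Since $G$ vanishes for $t<0$, integrating $d$ times in $t$ compensates for the Jacobian and gives

$$\|\partial^\alpha[G_k(\ell\,\cdot)]\|_{L^2(t<3\kappa)}\le C(C\ell)^{|\alpha|}|\alpha|!^2e^{-\rho|k|}.$$

Multiply by a Gevrey-$3/2$ cutoff equal to $1$ for $t\le2\kappa$ and to $0$ for $t\ge3\kappa$. Recall that $e^{R\sqrt r}\le2\sum_j(R^2r)^j/j!^2$. Taking $\ell$ small, we may therefore assume

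$$\big\|e^{8L\sqrt{|\zeta|}}\,\widehat{e^{-nt}G_k}(\zeta)\big\|_{L^1\cap L^2(\mathbb R^d)}\le\delta e^{-8\kappa|k|}\qquad(n\ge0), \tag{6}$$

with $\delta$ as small as we please. Constants below are independent of $\delta$ and $\varepsilon$.

### The amplitude series

Seek $u=\varepsilon U(z,x,\beta\cdot z/\varepsilon)$. Put $D_j=\varepsilon\partial_j+\beta_j\partial_\theta$ and $G^\lambda=\sum_k\lambda^{\max(|k|,1)}G_ke^{ik\theta}$. We solve

$$\varepsilon\partial_xU+\sum_{j=0}^{d-1}a_j(\varepsilon U)D_jU=0,\qquad b(\varepsilon U)|_{x=0}=\varepsilon^2G^\lambda \tag{7}$$

modulo $\lambda^{n_\varepsilon+1}$, where $n_\varepsilon=\lfloor\varepsilon^{-1/2}\rfloor$. The unknown is $U=\sum_{n=1}^{n_\varepsilon}\lambda^nU_n$. Each $U_n$ vanishes for $t<0$ and is a trigonometric polynomial of degree at most $n$ in $\theta$.

An *index* is a triple $\mathbf p=(n,\zeta,k)$ with $\zeta\in\mathbb R^d$ and $|k|\le n\le n_\varepsilon$. Let $\hat U(\mathbf p)$ be the Fourier transform of $e^{-nt}U_n$ at $(\zeta,k)$; it is a function of $x$. Products of series become convolutions in $\mathbf p$. The symbol of $D_j$ is $i\varepsilon Z_j$, where

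$$Z=Z(\mathbf p)=\zeta-i(n,0)+k\beta/\varepsilon .$$

Call $\mathbf p$ *good* if $\varepsilon|\zeta|<c_0|k|$, and *bad* otherwise. For $c_0$ and $\varepsilon$ small, a good index has $|Z|\approx|k|/\varepsilon$, the decomposition (2) holds there, and

$$\omega_l(Z)=k\underline\omega_l/\varepsilon+O(n+|\zeta|),\qquad P_l(Z)=P_l(\beta)+O\big(\varepsilon(n+|\zeta|)/|k|\big). \tag{8}$$

A bad index has $|Z|\lesssim n+|\zeta|$. Define

$$X_{\mathbf p}(V)=n^{1/2}\|V\|+|V(0)|+n^{-1/2}\|V'-\mathcal A(Z)V\|+\mathbf 1_{\rm good}\,\frac{|k|}{\varepsilon n}\sum_o[P_o(Z)V]_n .$$

Lemma 3 and the inequality $\|V\|_\infty^2\le2\|V\|\|V'\|$ give

$$\|V\|_\infty\lesssim X_{\mathbf p}(V)\ \ (\mathbf p\text{ good}),\qquad\|V\|_\infty\lesssim(1+|\zeta|/n)^{1/2}X_{\mathbf p}(V)\ \ (\mathbf p\text{ bad}). \tag{9}$$

The next lemma is the main estimate. Its point is that no negative power of $\varepsilon$ appears.

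**Lemma 4.** *Let $\mathbf p=\mathbf p_1+\dots+\mathbf p_r$ be indices with $r\ge2$ and $n_1=\max n_i$. Put*

$$K=n_2\cdots n_r\prod_{i=1}^r\Big(1+\frac{|\zeta_i|}{(n_i+1)^2}\Big).$$

*Suppose $X_{\mathbf p_i}(V_i)\le1$. Let $\mathcal B$ be an $r$-linear map on $\mathbb C^N$ of norm at most $\varepsilon\max|Z(\mathbf p_i)|$. If $V$ solves (5) at $Z(\mathbf p)$ with $F=\varepsilon^{r-2}\mathcal B(V_1,\dots,V_r)$ and $|g|\le\varepsilon^{r-1}$, then $X_{\mathbf p}(V)\le C^rK^L$, for fixed $C$ and $L$.*

*Proof.* Write $A\preceq A'$ for $A\le C^rK^CA'$. Then

$$n_i+|k_i|+|\zeta_i|\preceq1\ \ (i\ge2),\qquad|k-k_1|\preceq1,\qquad n\preceq n_1,\qquad|\zeta_1|+|\zeta|\preceq n^2\le\varepsilon^{-1}.$$

Hence $\varepsilon|Z|+|\mathcal B|\preceq\langle k\rangle\lesssim n$. By (9), $\prod_{i\ge2}\|V_i\|_\infty\preceq1$, so

$$\|F\|\preceq\varepsilon^{r-2}\langle k\rangle n^{-1/2}. \tag{10}$$

This bounds the third term of $X_{\mathbf p}(V)$. Since $\varepsilon|Z|/n\preceq1$, Lemma 3 handles the contribution of $g$, and that of $F$ when $r\ge3$.

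Now let $r=2$ and $g=0$. If $\mathbf p$ is bad, then $|k|\preceq1$ and $|Z|\preceq n^2$, so (10) and Lemma 3 suffice again.

Let $\mathbf p$ be good. By Lemma 3 it is enough to prove, for each $o$,

$$[\mathcal R_oF]_n\preceq\varepsilon n/|k|. \tag{11}$$

This holds for any part of $F$ with $\|F\|\preceq\varepsilon n^{3/2}/|k|$. By (10) it therefore holds if

$$k^2\preceq\varepsilon n^2. \tag{12}$$

As $\varepsilon n^2\le1$, (12) follows from $|k|\preceq\varepsilon n^2$.

*Case 1: some $\mathbf p_i$ is bad with $k_i\ne0$.* Then $1\le|k_i|\lesssim\varepsilon|\zeta_i|$. If $i=1$, this gives $|k|\preceq\varepsilon n^2$. If $i=2$, it gives $1\preceq\varepsilon$. In both cases (12) holds.

Otherwise each $\mathbf p_i$ is good or has $k_i=0$. Split each good factor into its components $P_l(Z(\mathbf p_i))V_i$ and treat the resulting terms separately.

*Case 2: a factor is outgoing.* If it is $V_1$, then $\|V_1\|\preceq\varepsilon n^{1/2}/|k|$, so $\|F\|\preceq\varepsilon n^{1/2}$. If it is $V_2$, then $\|V_2\|_\infty\preceq\varepsilon$, so $\|F\|\preceq\varepsilon|k|n^{-1/2}$. Both bounds suffice because $|k|\le n$.

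*Case 3: each factor is an incoming mode $l_i$ or has $k_i=0$.* Put $\mu_i=\omega_{l_i}(Z(\mathbf p_i))$ in the first situation and $\mu_i=0$ in the second. Let

$$\Delta=\mu_1+\mu_2-\omega_o(Z),\qquad\Delta^0=\sum_{k_i\ne0}k_i(\underline\omega_{l_i}-\underline\omega_o).$$

By (8), $|\varepsilon\Delta-\Delta^0|\preceq\varepsilon n^2$.

We claim that $|k|\preceq|\Delta^0|$. This is clear if $k_1k_2=0$, if $l_1=l_2$, or if $|k_1|\ge C|k_2|$ with $C$ large. In the remaining case $|k_1|+|k_2|\preceq1$, and the claim follows from (Q).

If $|\varepsilon\Delta|<|\Delta^0|/2$, we get $|k|\preceq\varepsilon n^2$, and (12) holds. Otherwise $|\mathcal B|/|\Delta|\preceq\varepsilon$. With $F_j=V_j'-i\mu_jV_j$, integration by parts gives

$$i\Delta\,\mathcal R_oF=P_o\mathcal B(V_1,V_2)-\mathcal R_o\big(\mathcal B(F_1,V_2)+\mathcal B(V_1,F_2)\big).$$

Since $\|V_2\|_\infty+\|F_2\|\preceq1$, it follows that

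$$[\mathcal R_oF]_n\preceq\varepsilon\big([V_1]_n+n^{-1/2}\|F_1\|\big).$$

If $\mathbf p_1$ is good, the last factor is $\lesssim1\le n/|k|$. If $k_1=0$, then $|k|\preceq1$, and that factor is $\preceq n$ by (9) and $|Z(\mathbf p_1)|\preceq n^2$. This proves (11). ∎

We absorb $K^L$ with the weight

$$w(n,\zeta)=e^{5\kappa n}\Big(n\prod_{j>n}\big(1+|\zeta|/j^2\big)\Big)^L .$$

In Lemma 4 we have $n\le rn_1$ and $n_i+1\le n$. Therefore

$$w(n,\zeta)K^L\le r^L\prod_iw(n_i,\zeta_i). \tag{13}$$

Let $\mathcal X$ be the Banach space of truncated series with norm

$$\|U\|_{\mathcal X}=\sum_{n,k}\big\|w(n,\zeta)\,X_{\mathbf p}(\hat U(\mathbf p))\big\|_{L^1\cap L^2(d\zeta)}.$$

Expand $a_j$ and $b$ in Taylor series and invert the linear part of (7) by Lemma 3. Then (7) becomes

$$U=\mathcal T(U):=\mathcal T_0+\sum_{r\ge2}\mathcal T_r(U,\dots,U).$$

Since $\varepsilon|Z|/n\lesssim\langle\zeta\rangle$ and $\prod_{j\ge1}(1+|\zeta|/j^2)\le e^{\pi\sqrt{|\zeta|}}$, (6) gives $\|\mathcal T_0\|_{\mathcal X}\lesssim\delta$. Lemma 4, (13) and the inequalities of Minkowski and Young give $\|\mathcal T_r\|\le C^r$.

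So for small $\delta$, $\mathcal T$ is a $\frac12$-contraction of a ball of $\mathcal X$ whose radius is independent of $\varepsilon$ and $\delta$. Its fixed point is real and satisfies $\|U\|_{\mathcal X}\lesssim\delta$. By induction on $n$ and the finite propagation speed $c_*$ of the constant coefficient interior operator, each $U_n$ is supported in $x\le c_*t$.

### Summation

Let $U^\lambda$ be the sum of the series for $\lambda\in\mathbb C$. On $t<2\kappa$, let $\|U\|_{s,j}$ be the sum of the norms of $(\varepsilon\partial_x)^iU$, $i\le j$, in $(L^2\cap L^\infty)(\mathbb R_+;H^s_{z,\theta})$. These are algebra norms for large $s$.

The infinite product in $w$ is at least $(1+|\zeta|)^s(n+s)^{-2s}$ for every integer $s\ge0$. With (9), this gives $\|U^\lambda\|_{s,0}\le C_s\delta$ for $|\lambda|\le e^{2\kappa}$.

By (7), $\varepsilon\partial_xU^\lambda$ is the Taylor polynomial in $\lambda$, of degree $n_\varepsilon$, of $-\sum a_j(\varepsilon U^\lambda)D_jU^\lambda$. Cauchy's inequalities on shrinking discs and induction on $j$ give

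$$\|U^\lambda\|_{s,j}\le C_{s,j}\,\delta\qquad(|\lambda|\le e^\kappa). \tag{14}$$

The residuals in (7) are holomorphic in $\lambda$, bounded in these norms, and vanish to order $n_\varepsilon+1$ at $\lambda=0$. Apply the Schwarz lemma at $\lambda=1$. The function $u^a=\varepsilon U^1(z,x,\beta\cdot z/\varepsilon)$ then satisfies, on $\Omega_{2\kappa}$ and for every $s$,

$$\begin{gathered}\partial_xu^a+\sum a_j(u^a)\partial_ju^a=f^a,\qquad b(u^a)|_{x=0}=\varepsilon^2G+g^a,\\ \|f^a\|_{H^s}+\|g^a\|_{H^s}\le C_s\varepsilon^{-s}e^{-\kappa/\sqrt\varepsilon}.\end{gathered} \tag{15}$$

## 4. Comparison with the WKB expansion

**Proposition 5.** *Assume (H5). For $\delta$ small, independently of $J$, the estimate of Theorem 1(b) holds on $\Omega_{2\kappa}$ with $u^a$ in place of $u_\varepsilon$.*

*Proof.* We recall how the profiles are constructed in [CW, §§2–4]. They depend only on the incoming phases. The first is $\mathcal U_0=\sum_{l\in\mathcal I}\sigma_l(z,x,\theta_l)$, where $P_l(\beta)\sigma_l=\sigma_l$ and

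$$\begin{gathered}(\partial_t+\mathbf w\cdot\nabla_y)\mathsf a+\partial_\theta Q(\mathsf a,\mathsf a)=\underline b\,\partial_\theta G,\\(\partial_t+\mathbf v_l\cdot\nabla_{y,x})\sigma_l+Q_l(\sigma_l,\partial_\theta\sigma_l)=0,\qquad\sigma_l|_{x=0}=\mathsf a\,e_l .\end{gathered} \tag{16}$$

The coefficients are real constants, $\mathbf v_l$ is incoming, and $Q_l$ is a bilinear map. The operator $Q$ is a bilinear Fourier multiplier in $\theta$ with symbol $O(\min(\langle k_1\rangle,\langle k_2\rangle)^{\nu+1})$.

Each later profile is obtained from $G$ and the earlier profiles by finitely many operations of three kinds:

1. sums, products, derivatives, restriction to $x=0$ and $\theta_l=\theta$, and Fourier multipliers of polynomial growth in the periodic variables;
2. solving the constant coefficient boundary problem with data independent of $\theta$;
3. solving the linearizations of (16) at $(\mathsf a,\sigma_l)$ with given sources and boundary data.

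We perform this construction on untruncated power series in $\lambda$, with source $G^\lambda$. The $n$-th coefficient then has only Fourier modes $\alpha$ with $\sum|\alpha_l|\le n$.

For $6\le r\le7$, define $\mathcal G_r$ like $\mathcal X$, with two changes. The weight is $n^Le^{r(\kappa n+L\sqrt{|\zeta|})}$. The quantity $X_{\mathbf p}$ is replaced by $[\,\cdot\,]_n$, or by the modulus for boundary functions. These spaces are algebras, uniformly in $r$. Call a series *regular* if it and all its $x$-derivatives belong to $\mathcal G_r$ for every $r<7$. Operations 1 and 2 lose only polynomial factors in $(n,\zeta)$, so they preserve regularity.

The symbol of $(\partial_t+\mathbf w\cdot\nabla_y)^{-1}\partial_\theta$ is bounded by $|k|/n\le1$. The operator $Q$ is bounded on $\mathcal G_r$, because $(n_1+n_2)\min(n_1,n_2)\le2n_1n_2$ and $L\ge\nu+1$. An incoming transport equation with source $F$ satisfies $[V]_n\lesssim|V(0)|+n^{-1/2}\|F\|$, and

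$$n^{-1/2}\|k_2V_1V_2\|\lesssim[V_1]_{n_1}[V_2]_{n_2}\qquad(n=n_1+n_2).$$

Thus (16) is solved by contraction in $\mathcal G_7$, with a solution of size $O(\delta)$. Its linearizations are solved by Neumann series in every $\mathcal G_r$, under one smallness condition on $\delta$. Normal derivatives are read from the equations.

Hence all profiles are regular, and $\mathcal U_0,\mathcal U_1$ and their first derivatives are $O(\delta)$ in $\mathcal G_6$. For real $|\lambda|\le1$ the series converge on $t<2\kappa$. By uniqueness, their sums are the profiles of [CW] for the source $G^\lambda$. So the WKB equations hold coefficientwise in $\lambda$.

For $J\ge1$, let $\tilde U$ be the series $\sum_{j\le J}\varepsilon^j\mathcal U_j$, evaluated at $\theta_l=\theta+\underline\omega_lx/\varepsilon$ and truncated at order $n_\varepsilon$. Then

$$\|\tilde U\|_{\mathcal X}\le C\delta+C_J\varepsilon .$$

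Indeed, only $\mathcal U_0$ could contribute a factor $\varepsilon^{-1}$. In the third term of $X_{\mathbf p}$ this factor cancels because $P_l(\beta)\sigma_l=\sigma_l$. In the fourth it cancels by (8). So $\tilde U$ lies in the contraction ball for $\varepsilon\le\varepsilon_J$.

The WKB equations and Taylor's formula in the algebra $\mathcal G_6$ show that $\tilde U$ solves (7) up to $O(\varepsilon^{J+1})$. By Lemma 3, $\|\tilde U-\mathcal T(\tilde U)\|_{\mathcal X}\le C_J\varepsilon^{J-1}$. Hence $\|U-\tilde U\|_{\mathcal X}\le2C_J\varepsilon^{J-1}$. The terms with $n>n_\varepsilon$ are exponentially small, so $\|u^a-u_\varepsilon^J\|_{L^2}\le C_J\varepsilon^J$.

Both functions are $O(\varepsilon^{-2m})$ in $H^{2m}$. Interpolation gives $\|u^a-u^J_\varepsilon\|_{H^m}\le C_J\varepsilon^{J/2-m}$. Apply this with a much larger $J'$, and estimate $u_\varepsilon^{J'}-u^J_\varepsilon$ directly. The range $\varepsilon\ge\varepsilon_J$ is covered by enlarging $C_J$. ∎

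## 5. A linear estimate with variable coefficients

On $\mathbb R^d\times\mathbb R_+$ consider the problem, with real coefficients,

$$\mathcal Pw:=\partial_xw+\sum a_j(u)\partial_jw+a_0(u)w+Ew=f,\qquad\tilde Bw|_{x=0}=g. \tag{17}$$

The term $a_0(u)w$ comes from conjugation by $e^t$. Write $|\cdot|_s$ for the norm of $H^s(\mathbb R^d)$ and $\|\cdot\|_s$ for that of $L^2_xH^s_z$. Put

$$\mathsf N_s(w)=\|w\|_s+|w(0)|_s,\qquad\mathsf M_s=\|(u,\tilde B-B)\|_{W^{s,\infty}}+\|E\|_{W^{s-1,\infty}},$$

and $\varrho(x)=\int|\sigma||\hat u(\sigma,x)|\,d\sigma$. Assume

$$\mathsf M_2\le\delta_1,\qquad\sup_x\int\langle\sigma\rangle^2|\hat u(\sigma,x)|\,d\sigma\le\delta_1,\qquad\int_0^\infty\varrho\,dx\le\delta_1. \tag{S}$$

**Proposition 6.** *Given an integer $m_1\ge2$, there is $\delta_1>0$ such that (S) implies the following.*

*(i) Every solution $w\in H^2$ satisfies $\mathsf N_0(w)\lesssim\|f\|_1+|g|_1$.*

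*(ii) If all $\mathsf M_s$ are finite and $f,g\in H^\infty$, there is a solution such that, for integers $0\le s\le m_1$,*

$$\|w\|_{H^s}\lesssim\|f\|_{H^{s+1}}+|g|_{s+1}+\mathsf M_{s+2}\big(\|f\|_1+|g|_1\big).$$

*Proof.* Now $Z=\zeta-i(1,0)$, so $|Z|=\langle\zeta\rangle$. Put $\hat Z=Z/|Z|$. We use tangential paradifferential operators $T_a$. Their Fourier kernel is $\hat a(\zeta-\zeta',\zeta')$ times a cutoff to $|\zeta-\zeta'|\le c\langle\zeta'\rangle$, with $c$ small.

Our symbols are sums of a Fourier multiplier $a^0(\zeta)$ and an $O(\delta_1)$ part. Write $O_k$ for an operator of order $k$ and norm $O(\delta_1)$. For $a,a'$ of orders $k,k'$, the calculus of [M3, Chs. 5–6] gives:

* $T_a=a^0(D)+O_k$;
* $T_aT_{a'}=T_{aa'}+O_{k+k'-1}$ and $T_a^*=T_{a^*}+O_{k-1}$, if the small parts are $O(\delta_1)$ in $W^{1,\infty}$;
* $T_aT_{a'}=T_{aa'+a\sharp a'}+O_{k+k'-2}$, with $a\sharp a'=-i\partial_\zeta a\cdot\partial_za'$, if they are $O(\delta_1)$ in $W^{2,\infty}$;
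* $|(a-T_a)v|_j\lesssim\|a\|_{W^{j,\infty}}|v|_0$ for functions $a(z)$ and integers $j\ge1$.

Let $\vartheta(\zeta)\in[0,1]$ range over a bounded set of symbols of order $0$; it is needed only for existence. Evaluate all symbols of §2 at $\vartheta u$ and $\mathbf B=B+\vartheta(\tilde B-B)$. Put $\mathbf E=\vartheta E$ and $\mathcal P_\vartheta=\partial_x-T_{\mathcal A}+T_{\mathbf E}$. We first prove, for smooth $w$,

$$\mathsf N_s(w)\lesssim\|\mathcal P_\vartheta w\|_{s+1}+|T_{\mathbf B}w(0)|_{s+1}\qquad(0\le s\le m_1). \tag{18}$$

Conjugation by $\langle D\rangle^s$ adds to $\mathbf E$ a symbol of order $0$ that is $O(\delta_1)$ in $W^{1,\infty}$. It also produces errors $O_{-1}$, which can be absorbed. So it suffices to treat $s=0$, allowing any such $\mathbf E$. In Steps 1–3, $f=\mathcal P_\vartheta w$ and $g=T_{\mathbf B}w(0)$.

*Step 1: away from $\Upsilon$.* Cover $\Upsilon$ by finitely many small balls $|\hat Z-Z^0|<r$ such that (2) and (3) hold up to radius $6r$. For each ball take a cutoff $\chi(\hat Z)$, equal to $1$ on it and supported within radius $2r$.

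Patch the symmetrizers (4) with a quadratic partition of unity, using $B'=I$ inside the balls and $B'=B$ elsewhere. The resulting $S$ satisfies $S+C(B^*B+\sum\chi^2)\ge c$.

By (4) and the calculus, $\operatorname{Re}((\operatorname{Re}T_S)T_{\mathcal A})$ equals $O_0$ plus a finite sum of terms $T_{\mathsf V}^*\operatorname{Re}\operatorname{diag}(T_{H'},T_{|Z|H''})T_{\mathsf V}$, with $\sum\mathsf V^*\mathsf V\ge c$. Each diagonal block is a small perturbation of a positive multiplier of the same order. So the operator is bounded below by a positive constant. Integrating $\frac d{dx}\operatorname{Re}\langle T_Sw,w\rangle$ gives

$$\mathsf N_0(w)\lesssim\|f\|_0+|g|_0+\sum_\chi|\chi(D)w(0)|_0. \tag{19}$$

*Step 2: the boundary near $\Upsilon$.* Fix one ball. Extend its local symbols by cutting them off beyond radius $5r$. Since $h$ is real, taking imaginary parts gives $|T_{\tau-i-h}v|_0\ge\frac12|v|_0$. Quantizing (3), we obtain

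$$|\chi(D)w(0)|_0\lesssim|g|_1+\sum_o|\chi(D)T_{|Z|P_o}w(0)|_0+\delta_1|w(0)|_0. \tag{20}$$

*Step 3: outgoing modes.* Fix $o$ and put $\omega=\omega_o$ and $Q_1=|Z|P_o$. Define

$$\Gamma=\partial_xQ_1-Q_1\mathbf E+Q_1\sharp\mathcal A-i\omega\sharp Q_1,\qquad Q_0=-\Gamma\sum_{l\ne o}\frac{P_l}{i(\omega_l-\omega)} .$$

These have orders $1$ and $0$, and are $O(\delta_1)$ together with their first $(z,x)$-derivatives. We have $Q_1\mathcal A=i\omega Q_1$ and $\Gamma+Q_0(\mathcal A-i\omega)=\Gamma P_o$. Therefore $W=T_{Q_1+Q_0}w$ satisfies, at frequencies with $|\hat Z-Z^0|\le4r$,

$$\partial_xW=T_{i\omega}W+T_{\Gamma/|Z|}W+T_{Q_1+Q_0}f+O_0w,\qquad|W|_{-1}\lesssim|w|_0. \tag{21}$$

We localize with a cutoff that widens as $x$ increases. Let $\phi(q)=e^{-1/q}$ for $q>0$ and $\phi(q)=0$ otherwise, and let $\psi=\sqrt{\phi\phi'}$. Evaluate them at

$$q(x,\zeta)=9r^2-|\hat Z-Z^0|^2+C_1\int_0^x\varrho,\qquad\text{where }C_1\delta_1\le r^2.$$

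For bounded $q,q'\le1$ we have

$$\phi(q)|\phi(q)-\phi(q')|\lesssim|q-q'|\,\psi(q)\psi(q')+|q-q'|^2\phi(q). \tag{22}$$

To see this, assume $q>0$. If $|q-q'|\le q^2/2$, then $\phi$ and $\phi'$ vary by bounded factors between $q$ and $q'$. Otherwise $q,q'\lesssim|q-q'|^{1/2}$, and we use $\phi(q)\lesssim q_+^4$.

Expand $\omega$ in powers of $u$. By (S), the Fourier transform of its variable part is at most $\langle\zeta'\rangle\mathsf h(\sigma,x)$, where $\int|\sigma|\mathsf h\,d\sigma\lesssim\varrho(x)$ and $\int|\sigma|^2\mathsf h\,d\sigma\lesssim\delta_1$. Also $|q(x,\zeta)-q(x,\zeta')|\lesssim|\zeta-\zeta'|/\langle\zeta'\rangle$. So (22) and Young's inequality give

$$|\langle[\phi,T_{i\omega}]W,\phi W\rangle|\le C_2\varrho(x)|\psi W|_0^2+C\delta_1|W|_{-1}|\phi W|_0,$$

with $C_2$ independent of $C_1$. On the other hand $\langle(\partial_x\phi)W,\phi W\rangle=C_1\varrho|\psi W|_0^2$. Choose $C_1=C_2$.

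The symbol $\operatorname{Re}(i\omega)$ has order $0$, because $\omega$ is real for $\gamma=0$. It is at least $c$ on the support of $\phi$. Also $[\phi,T_{\Gamma/|Z|}]=O_{-1}$. For $Y=\phi W$, (21) therefore gives

$$\tfrac d{dx}|Y|_0^2\ge c|Y|_0^2-C\big(|f|_1+\delta_1|w|_0\big)|Y|_0 .$$

Hence $|Y(0)|_0\lesssim\|f\|_1+\delta_1\|w\|_0$. Since $\phi\ge c$ on the support of $\chi$ and $T_{Q_0}=O_0$, the sum in (20) is $\lesssim\|f\|_1+\delta_1\mathsf N_0(w)$. With (19), this proves (18).

*Step 4: conclusion.* The last calculus rule gives

$$\|(\mathcal P-\mathcal P_1)w\|_{s+1}+|(\tilde B-T_{\tilde B})w(0)|_{s+1}\lesssim\mathsf M_{s+2}\,\mathsf N_0(w). \tag{23}$$

With $s=0$, this and (18) prove (i).

For (ii), take $\vartheta=\lambda\vartheta_0(\zeta/R)$ with $0\le\lambda\le1$, where $\vartheta_0$ is a compactly supported cutoff equal to $1$ near $0$. Then $(\mathcal P_\vartheta,T_{\mathbf B})$ differs from $(\mathcal P_0,B)$ by tangentially smoothing operators that are norm continuous in $\lambda$. Consider the Banach space with norm

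$$\mathsf N_{m_1}(w)+\|\mathcal P_0w\|_{m_1+1}+|Bw(0)|_{m_1+1}.$$

The operators $(\mathcal P_\vartheta,T_{\mathbf B})$ map it boundedly to $L^2H^{m_1+1}\times H^{m_1+1}$. They are uniformly bounded below in $\lambda$, by (18) and density. They are invertible at $\lambda=0$, by Lemma 3. The method of continuity gives invertibility at $\lambda=1$.

Letting $R\to\infty$ and taking a weak limit, we solve the problem with $\vartheta=1$, with all the bounds (18). By (23), a Neumann series then solves (17), with $\mathsf N_s(w)$ bounded as in (ii). The normal derivatives follow from (17) and the usual tame product estimates. ∎

**Lemma 7** (uniqueness and finite speed). *Let $u$ satisfy its part of (S) with $\delta_1/2$ in place of $\delta_1$. Let $E\in W^{1,\infty}$, $\tilde B\in W^{2,\infty}$ and $\|\tilde B-B\|_\infty\le\delta_1/4$. Let $\pi(y,x)\in W^{2,\infty}$ satisfy $\sup\pi<T$ and $|\nabla\pi|\le c$, with $c>0$ a small fixed constant. Suppose that $v\in H^2(\Omega_T)$ vanishes for $t\ll0$ and that*

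$$\partial_xv+\sum a_j(u)\partial_jv+Ev=0,\qquad\tilde Bv|_{x=0}=0\qquad\text{for }t<\pi .$$

*Then $v=0$ for $t<\pi$.*

*Proof.* Cut off $v$ between $t=\sup\pi$ and $t=T$. In the variables $\gamma(z,x)$, the function $e^{-\gamma(t-\pi)}v$ solves (17) with $E$ replaced by $E/\gamma+O(\nabla\pi)$. For large $\gamma$, (S) holds and the data are polynomially bounded in $\gamma$. By Proposition 6(i), so is $\|e^{-\gamma(t-\pi)}v\|_{L^2}$. Let $\gamma\to\infty$. ∎

## 6. Proof of Theorem 1

Take $m_1=28m$ in Proposition 6; this fixes $\delta_1$. Multiply $u^a,f^a,g^a$ by a cutoff equal to $1$ for $t\le\kappa$ and supported in $t<2\kappa$. Then **pass to the variables $(z,x)/\sqrt\varepsilon$**. The interior equation keeps its form.

By (14), derivatives of $u^a$ of order $j$ are now $O(\delta\varepsilon^{1-j/2})$. The same bound holds for $\int|\sigma|^j|\hat u^a|\,d\sigma$. The support of $u^a$ has length $O(\varepsilon^{-1/2})$ in $x$. So all quantities in (S) that involve $u^a$ are $O(\delta)$. Fix $\delta\ll\delta_1$.

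Put $T=\kappa/2$, $T'=T/\sqrt\varepsilon$, $\kappa_1=\min(\delta_1/4,1/c_*)$ and $\mathsf e=e^{t-T'-\kappa_1x}$. Let $\mu=\chi_0(t)\mathsf e$, where $\chi_0$ equals $1$ on $[-1,T']$, is supported in $[-2,T'+1]$, and has uniformly bounded derivatives. With $u=u^a+\mu w$, define $\Phi=(\Phi_1,\Phi_2)$ by

$$\Phi_1(w)=\partial_xw+\sum a_j(u)\partial_jw+(a_0(u)-\kappa_1)w+\sum\int_0^1\big(da_j(u^a+s\mu w)w\big)\partial_ju^a\,ds+\frac{f^a}{\mathsf e},$$

$$\Phi_2(w)=\Big(\int_0^1db(u^a+s\mu w)w\,ds+\frac{g^a}{\mathsf e}\Big)\Big|_{x=0}.$$

For $-1\le t\le T'$, $\mathsf e\,\Phi(w)$ is exactly the residual of $u$ in (1), multiplied by $A_d(u)^{-1}$ in the interior.

In this section $\|\cdot\|_{(s)}$ is the full $H^s$ norm, in the interior or on the boundary, and $\Lambda$ denotes quantities bounded by $C\varepsilon^{-C}$. On the support of the residuals, $1/\mathsf e\le e^{T'}$. So (15) gives

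$$\|\Phi(0)\|_{(29m)}\le\Lambda e^{-\kappa/(2\sqrt\varepsilon)}.$$

The derivative $\Phi'(w)$ has the form (17), with $\tilde B=db(u)$. It satisfies (S) when $\|w\|_{(2m)}$ is below a fixed constant; the factor $e^{-\kappa_1x}$ in $\mu$ ensures the last condition. For $w\in H^\infty$ in this ball, Proposition 6 gives a right inverse $\Psi(w)$. Together with Moser's inequalities, we have for $s\le28m$ and small $\|v\|_{(2m)}$

$$\|\Psi(w)F\|_{(s)}\le\Lambda\big(\|F\|_{(s+1)}+\|w\|_{(s+m)}\|F\|_{(1)}\big),\qquad\|\Phi(w)\|_{(s+1)}\le\Lambda\big(1+\|w\|_{(s+m)}\big),$$

$$\|\Phi'(w)v\|_{(m)}\le\Lambda\|v\|_{(2m)},\qquad\|\Phi(w+v)-\Phi(w)-\Phi'(w)v\|_{(m)}\le\Lambda\|v\|_{(2m)}^2 .$$

We run the Nash–Moser iteration, keeping track of $\varepsilon$. Let $S_R$ be standard smoothing operators at frequency $R$ on the half-space. Put $R_0=e^{\kappa/(30m\sqrt\varepsilon)}$ and $R_{j+1}=R_j^{3/2}$, and set

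$$w_0=0,\qquad w_{j+1}=w_j-S_{R_j}\Psi(w_j)\Phi(w_j).$$

Let $e_j=\|\Phi(w_j)\|_{(m)}$ and $H_j=1+\|w_j\|_{(29m)}$. For small $\varepsilon$, $R_0$ exceeds any fixed power of $\Lambda$. As long as $e_j\le1$ and the iterates stay in the ball, the estimates above give

$$\|w_{j+1}-w_j\|_{(2m)}\le R_j^{3m}e_j,\qquad H_{j+1}\le R_j^{3m}H_j,\qquad e_{j+1}\le R_j^{5m}e_j^2+R_j^{-25m}H_j .$$

By induction, $H_j\le R_j^{6m}$, $e_j\le R_j^{-12m}$ and $\|w_{j+1}-w_j\|_{(2m)}\le R_j^{-9m}$. So the iterates stay in the ball and converge to a solution of $\Phi(w)=0$ with $\|w\|_{(2m)}\le R_0^{-1}$.

For $t<0$, the function $v=\mathsf e\,w$ solves a homogeneous linear problem. For $t<-2$ this is the constant coefficient problem, so $v=0$ there by causality. Lemma 7 then gives $v=0$ for $t<0$.

Hence $u$ solves (1) up to time $T'$. Undoing the dilation, $u-u^a=O(e^{-c/\sqrt\varepsilon})$ in $H^m(\Omega_T)$. The bounds in (a) follow from (14), and (b) follows from Proposition 5.

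Finally, let $\tilde u\in H^m(\Omega_T)\subset W^{2,\infty}$ be another solution that agrees with $u$ up to a time $t_1<T$. On a slightly longer interval, $\tilde u-u$ is uniformly small and solves a homogeneous problem as in Lemma 7. So it vanishes there. This proves uniqueness. ∎

## 7. Proof of Theorem 2

The system has a block that carries an exact amplified wave. This wave couples two other critical frequencies in a resonant loop.

### The system

Let $D=\partial_t+\partial_x$ and

$$L_j=D+c_j\begin{pmatrix}\partial_x&\partial_y\\ \partial_y&-\partial_x\end{pmatrix}.$$

The unknowns are $q_0,q_1,q_2\in\mathbb R$ and $v^1,v^2,v^3\in\mathbb R^2$. The equations are

$$Dq_0+c_0(\partial_yq_1+\partial_xq_2)=0,\qquad Dq_1+c_0\partial_yq_0=0,\qquad Dq_2+c_0\partial_xq_0=0,$$

$$L_jv^j=(\partial_yq_2)M_jv^3\quad(j=1,2),\qquad L_3v^3=0 .$$

The six boundary conditions are

$$q_0=0,\qquad q_1-q_2/\underline\eta=g_0,\qquad\det(e_j,v^j)=0\ \ (j=1,2),\qquad v^3-R_1v^1-R_2v^2=g .$$

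We take $\beta=(1,\underline\eta)$ with $\underline\eta\ne0$ small. The speeds $c_0,c_1,c_2,c_3$ will be distinct and close to $3,2,2,2/3$. The eigenvalues at $u=0$ are $\xi_2$ and $\xi_2\pm c_j|\xi|$. So the system is strictly hyperbolic and satisfies (H2).

The normal frequencies of $L_j$ solve $(\tau+\omega)^2=c_j^2(\eta^2+\omega^2)$. For $j=1,2$, let $\omega_j^{\rm out}$ be the outgoing root; it equals $\tau/(c_j-1)$ at $\eta=0$. Both roots of $L_3$ are incoming. Let $\omega^*$ be the one that equals $-\tau/(1-c_3)$ at $\eta=0$.

**Resonances.** We want real frequencies $Z_1=(\tau,\eta)$ and $Z_2=Z_1+\beta$ with

$$\omega^*(Z_1)-1=\omega_2^{\rm out}(Z_2),\qquad\omega^*(Z_2)+1=\omega_1^{\rm out}(Z_1). \tag{24}$$

First take $\underline\eta=0$, $c_3=2/3$ and $Z_1$ near $(-\frac12,0)$. Then (24) reads $c_2=F(\tau,\eta)$ and $c_1=F(-1-\tau,\eta)$, where

$$F=\frac{\tau+\omega^*}{\sqrt{\eta^2+(\omega^*-1)^2}},\qquad F(\tau,0)=\frac{2\tau}{3\tau+1},\qquad F(-\tfrac12,\eta)=2-\tfrac{16}3\eta^2+O(\eta^4).$$

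At $(-\frac12,\eta_*)$, with $\eta_*\ne0$ small, the Jacobian of $(c_1,c_2)$ is $-2F_\tau F_\eta\ne0$. By the implicit function theorem, (24) is solvable for all $(\underline\eta,c_1,c_2,c_3)$ in an open set, with $Z_1,Z_2$ near $(\mp\frac12,\eta_*)$. The vectors $\beta,Z_1,Z_2$ are pairwise independent, and they are hyperbolic for every block.

**Verification of (H5).** Choose $\underline\eta\ne0$ rational. The nine numbers $\underline\omega_l+1$ are $0$ and

$$\xi_j^\pm=\frac{c_j^2\pm c_j\sqrt{1-(c_j^2-1)\underline\eta^2}}{c_j^2-1},\qquad0\le j\le3 .$$

A nontrivial linear relation among $1,\xi_j^+,\xi_j^-$ over a number field $\mathbb K$ gives, after squaring, a nontrivial equation of degree at most $4$ for $c_j$ over $\mathbb K$. Choose the $c_j$ successively, within the open set, to be real algebraic of degree greater than $4$ over the field generated by the earlier $\xi^\pm$. Such numbers are dense.

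The eight numbers $\xi_j^\pm$ are then algebraic and linearly independent over $\mathbb Q$. This gives nonresonance, and Liouville's inequality gives the small divisor bound.

**Verification of (H3) and (H4).** For $j=1,2$, let $e_j$ be a real incoming eigenvector of the block $\mathcal A_j(Z_j)$. The boundary conditions are block triangular, so the Lopatinskii determinant is the product of those of the blocks.

* The block $v^3$ contributes a nonzero factor.
* For the block $q$, $E^s$ is the kernel of the outgoing left eigenvector $(\tau+\omega-c_0^2\omega,\,-c_0\eta,\,c_0\tau)$, which never vanishes. Here $\tau$ is complex. Its value on the vector $(0,1/\underline\eta,1)$, which spans $\ker B$, is $c_0(\tau-\eta/\underline\eta)$.
* For $j=1,2$, the condition $e_j\in E^s(Z)$ forces $\det(\mathcal A_j(Z)e_j,e_j)=0$. This linear form in $Z$ vanishes at $Z_j$. It does not vanish at $(1,0)$, since $e_j$ is not a coordinate vector. Near $\pm Z_j$ it is a nonvanishing multiple of $\ell_j(Z)e_j$, where $\ell_j$ is an outgoing left eigenvector, homogeneous of degree $0$.

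So the determinant vanishes exactly on the lines through $\beta,Z_1,Z_2$. Near each line it is a nonvanishing multiple of $\tau-i\gamma-h\eta$ with $h$ real. Row and column operations then give the normal form in (H3).

Finally, let $r_j^*,\ell_j^*$ be real right and left eigenvectors of $\mathcal A_3(Z_j)$ for $\omega^*$, with $\ell_j^*r_j^*=1$. Put $\tilde M_j=\operatorname{diag}(1+c_j,1-c_j)^{-1}M_j$. Choose real matrices $R_j,M_j$ such that

$$R_je_j=r_j^*,\qquad\ell_j(Z_j)\tilde M_jr^*_{3-j}\ne0 .$$

### The source

Choose a compactly supported Gevrey-2 function $H(t,y)$ that vanishes for $t\le0$ and is a nonzero constant on each set $I_n\times[-2,2]$, where the open intervals $I_n$ accumulate at $0$. A sum of sufficiently small Gevrey-$3/2$ plateau functions will do. Put

$$\Psi=\varepsilon^2H(t-x,y)\cos\frac{\beta\cdot z-x}\varepsilon .$$

Then $q=(0,\partial_t\Psi,\partial_y\Psi)$ solves the first block exactly, with

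$$g_0=\varepsilon^2(\partial_tH-\partial_yH/\underline\eta)\cos(\beta\cdot z/\varepsilon).$$

The remaining problem for $v=(v^1,v^2,v^3)$ is linear. Its principal part is constant and satisfies (H1)–(H3).

Let $\mathcal B_s$ be the Banach space of functions $g(z)$ supported in $[0,1]\times[-1,1]$ with $\sup_\alpha\|\partial^\alpha g\|_\infty/|\alpha|!^s<\infty$. Fix $\varepsilon$. Proposition 6 (after a dilation), causality and Lemma 7 give a unique smooth solution $v_\varepsilon[g]$ vanishing for $t<0$. The map $g\mapsto v_\varepsilon[g]$ is continuous from $\mathcal B_s$ to $L^2(\Omega_T)$. Lemma 7 also gives uniqueness for $q$.

**Claim.** *For all $T,K$, the operators $g\mapsto\varepsilon^Kv_\varepsilon[g]$, with $1/\varepsilon\in\mathbb N$, are not uniformly bounded from $\mathcal B_s$ to $L^2(\Omega_T)$.*

Given the Claim, the Banach–Steinhaus theorem provides, for each $(T,K)$, a residual set of $g$ on which they are unbounded. Intersect these sets over $1/T,K\in\mathbb N$. For $g$ in the intersection, the boundary data $g_0$ and $\varepsilon^2g$ prove Theorem 2.

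### Proof of the Claim

Take $t_0\in I_n$ with $t_0<\min(T,1)$. Let $g$ be supported in $[t_0,t_0+\ell]\times[-1,1]$, with $\ell$ small; by linearity $g$ may be complex. By Lemma 7, $v$ propagates at a speed bounded independently of $\varepsilon$. So we can fix $\ell$ such that $t_0+3\ell<\min(T,1)$ and, on the support of $v$ for $t\le t_0+3\ell$,

$$\partial_yq_2=2H_*\cos\frac{\beta\cdot z-x}{\varepsilon}$$

with a constant $H_*\ne0$.

Let $\chi(t)$ equal $1$ for $t\le t_0+2\ell$ and $0$ for $t\ge t_0+3\ell$. For $\mu$ in a compact subset of $\{\operatorname{Re}\mu>0\}$ and $k\in\mathbb Z$, put

$$Z^{(k)}=\frac{Z_1+(k-1)\beta}{\varepsilon}-i\Big(\frac\mu{\sqrt\varepsilon},0\Big),\qquad\gamma=\frac{\operatorname{Re}\mu}{\sqrt\varepsilon},\qquad h_k=\int e^{-iZ^{(k)}\cdot z}\chi v^3|_{x=0}\,dz .$$

Define $\hat g_k$ in the same way. Transform the equations for $\chi v$ and solve them by Lemma 3; for $v^3$, use the elementary energy estimate. The last boundary condition becomes an equation in $\ell^\infty(\mathbb Z;\mathbb C^2)$:

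$$h=\mathbf K_\varepsilon(\mu)h+\hat g+\mathsf r,\qquad\|\mathsf r\|_{\ell^\infty}\le C\varepsilon^{-C}e^{-\gamma(t_0+2\ell)}\|v\|_{L^2(\Omega_T)}. \tag{25}$$

The error $\mathsf r$ comes from $\chi'v$. The operator is $(\mathbf K_\varepsilon h)_k=\sum_{j=1,2}R_jV_{jk}(0)$, where $V_{jk}$ solves (5) for the block $j$ at $Z^{(k)}$, with zero boundary datum and source

$$F_{jk}=H_*\tilde M_j\sum_\pm e^{\mp ix/\varepsilon}e^{x\mathcal A_3(Z^{(k\mp1)})}h_{k\mp1},\qquad\|F_{jk}\|\lesssim\gamma^{-1/2}\|h\|_{\ell^\infty}.$$

If $k\ne j$, the direction of $Z^{(k)}$ stays uniformly away from $\pm Z_j$. Lemma 3 then gives $|V_{jk}(0)|\lesssim\sqrt\varepsilon\,\|h\|_{\ell^\infty}$. If $k=j$, then

$$V_{jj}(0)=-\frac{e_j}{\ell_j(Z^{(j)})e_j}\int_0^\infty e^{-i\omega_j^{\rm out}(Z^{(j)})x}\,\ell_j(Z^{(j)})F_{jj}\,dx .$$

The denominator is asymptotic to a nonzero constant times $\mu\sqrt\varepsilon$. The integrand is a sum of four exponentials.

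* One is resonant by (24). Its exponent is $-x\big(c\mu/\sqrt\varepsilon+O(1)\big)$, with $c=\partial_\tau\omega_j^{\rm out}-\partial_\tau\omega^*>0$.
* For the other three, $\varepsilon$ times the normal frequency of the source is close to $\mp\frac7{10}$, $\mp\frac72$ or $\pm\frac1{10}$, while $\varepsilon\omega_j^{\rm out}$ is close to $\pm\frac12$. The upper signs refer to $j=2$. These three integrals are $O(\varepsilon)$.

Consequently $\mathbf K_\varepsilon(\mu)\to\mu^{-2}\mathbf K_0$ in operator norm, locally uniformly in $\mu$. The only nonzero components of $\mathbf K_0$ are

$$(\mathbf K_0h)_1=b_1(\ell_2^*h_2)r_1^*,\qquad(\mathbf K_0h)_2=b_2(\ell_1^*h_1)r_2^*,\qquad b_1b_2\ne0 .$$

The nonzero eigenvalues $\pm\sqrt{b_1b_2}$ of $\mathbf K_0$ are simple. One of them equals $\mu_0^2$ with $\operatorname{Re}\mu_0>0$.

The operator $\mathbf K_\varepsilon$ is holomorphic in $\mu$. By perturbation of a simple eigenvalue and Hurwitz's theorem, there are $\mu_\varepsilon\to\mu_0$ and linear functionals $\psi_\varepsilon\to\psi_0$ with $\psi_\varepsilon\circ(I-\mathbf K_\varepsilon(\mu_\varepsilon))=0$. We can normalize them so that $\psi_0(h)=\ell_1^*h_1+b'\ell_2^*h_2$ for a constant $b'$.

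Take $\mu=\mu_\varepsilon$ and $g=\phi(z)e^{iZ^{(1)}\cdot z}r_1^*$, where $\phi$ is a fixed Gevrey-2 function with the required support and $\int\phi=1$. Then $\hat g_1=r_1^*$, and $\hat g_k\to0$ uniformly for $k\ne1$. So $\psi_\varepsilon(\hat g)\to1$, and (25) gives

$$\|v\|_{L^2(\Omega_T)}\ge c\,\varepsilon^Ce^{\gamma(t_0+2\ell)}.$$

By Leibniz' rule, $\|g\|_{\mathcal B_s}\le C\exp\big(\gamma(t_0+\ell)+C\varepsilon^{-1/s}\big)$. The norm of $g\mapsto v_\varepsilon[g]$ is therefore at least

$$c\,\varepsilon^C\exp\big(\ell\operatorname{Re}\mu_\varepsilon\,\varepsilon^{-1/2}-C\varepsilon^{-1/s}\big).$$

Since $s>2$, this exceeds every power of $1/\varepsilon$. The Claim and Theorem 2 follow. ∎
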